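\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Part}{\operatorname{Part}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\mdeg}{\operatorname{\underline{deg}}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\md}{\underline d}
\newcommand{\DX}{\mathcal D(X)}
\newcommand{\sep}{X^{\rm sep}}
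\newcommand{\red}{X_{\rm red}}

\begin{document}
\begin{center}
{\bf\large Natural Abel maps of non-nodal and non-reduced curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
{\it Abstract.} We extend Caporaso's criterion for the existence of a natural $d$-th Abel map from nodal curves to all reduced fibers of regular one-parameter families, in every characteristic, and to all fibers with a smooth point in characteristic zero.

\bigskip

When smooth curves specialize to a reducible curve $X$, their $d$-th Abel maps specialize to maps from the smooth locus of $X^d$ to $\Pic^dX$. To make a limit land in a separated model of the Picard scheme one has to twist by components of $X$, and the outcome may then depend on the family. A limit which does not is called {\it natural}. Caporaso proved in \cite{Cap} that a nodal curve has a natural $d$-th Abel map exactly when its essential connectivity $\epsilon(X)$, an invariant of the dual graph, is greater than $d$.

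The question makes sense for every curve which has a smooth point and is the closed fiber of a smoothing with regular total space. Such a curve may have arbitrary planar singularities and multiple components. Our main result, Theorem~\ref{main}, answers it for all these curves in characteristic $0$. It also covers all the reduced ones, and many others, in positive characteristic. The criterion is again $\epsilon(X)>d$, but $\epsilon(X)$ is now defined through the linear spans of the canonical images of the components of $X$. For reduced curves it can be computed from intersection numbers alone (Corollary~\ref{reduced}).

One might hope for a combinatorial criterion for all curves, and for a theorem with no hypothesis on the characteristic. In Section~\ref{examples} we construct two curves with the same reduced structure and the same multiplicities, one having natural Abel maps in all degrees and the other in none. We also show that the criterion $\epsilon(X)>d$ can fail when the characteristic divides a multiplicity. We do not classify the curves for which it does divide one. All other curves are covered by a second, less explicit, criterion (Theorem~\ref{tame}).

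Later work on Abel maps of reducible curves has mostly concerned their completion. See \cite{CCE} for reduced Gorenstein curves in degree $1$, \cite{CP} for curves of compact type, and \cite{CEP}, \cite{AP} for families of nodal curves. We know of no earlier extension of the criterion of \cite{Cap} beyond nodal curves.

As in \cite{Cap}, the problem reduces to deciding which twisters are independent of the smoothing. For nodal curves this rests on Main\`o's description of enriched structures \cite{Ma} and its refinement by Esteves and Medeiros \cite[Section 6]{EM}; see also \cite{BH}. Our main tool is a version of Main\`o's theorem for non-reduced curves, which we prove by cutting and regluing the formal neighborhood of the closed fiber. Serre duality then turns the problem into one about the canonical system.

\section{Definitions and main result}

\subsection{Setting}\label{setting}
The ground field $k$ is algebraically closed. A {\it curve} $X$ is a connected projective $k$-scheme of pure dimension $1$, possibly non-reduced, whose smooth locus $\dot X$ is not empty. A {\it regular smoothing} of $X$ is a flat proper morphism $f:\X\to B=\Spec R$ with $\X$ regular and with smooth generic fiber, together with an identification of the closed fiber with $X$. Here $R$ is a discrete valuation ring which is a $k$-algebra with residue field $k$. Unless we are constructing one, we assume that $X$ has a regular smoothing.

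Let $C_1,\dots,C_\gamma$ be the irreducible components of $\red$, and let $\DX$ be the free abelian group on them. Its elements will be called {\it divisors}. We write
$$X=\sum m_iC_i .$$
Some $m_i$ equals $1$, because $\dot X\ne\emptyset$. We call $X$ {\it tame} if every $m_i$ is invertible in $k$. A {\it subcurve} $Z$ is a reduced union of components, and $Z'=\red-Z$ is its complement. The set of ordinary nodes whose removal disconnects $X$ is denoted by $\sep$.

The intersection pairing on $\DX$ does not depend on $f$, since $(C_i\cdot C_j)$ is the length of $C_i\cap C_j$ for $i\neq j$, and $(X\cdot C_i)=0$. As some $m_i$ is $1$, we have the standard facts (see \cite{AW})
\begin{equation}\label{zar}
H^0(\OO_X)=k,\qquad D^2<0\ \text{ for all } D\in\DX\smallsetminus\Z X .
\end{equation}

A divisor $G=\sum g_iC_i$ with $0\le G\le X$ is a closed subscheme of $X$, again independently of $f$. Its ideal $\I_G\subset\OO_X$ consists of the functions vanishing to order at least $g_i$ at the generic point of each $C_i$. The dualizing sheaf $\omega_X$ is invertible, and $\omega_G=\I_{X-G}\,\omega_X$.

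\subsection{Twisters and Abel maps}
For $D\in\DX$ and a regular smoothing $f$, the line bundle
$$D_f:=\OO_\X(D)|_X$$
is called a {\it twister}. It depends only on $f$ and on $D$ modulo $\Z X$. Its multidegree is $\mdeg D=((D\cdot C_1),\dots,(D\cdot C_\gamma))$, which determines $D$ modulo $\Z X$ by \eqref{zar}. Using local equations on $\X$ one sees that, for $0\le G\le X$,
\begin{equation}\label{ideal}
\I_{X-G}=\operatorname{Ann}(\I_G)\cong G_f|_G .
\end{equation}

Let $\dot\X^d_B$ be the $d$-th fibered power of the smooth locus of $f$, and let $\Pic^d_f$ be the relative Picard functor in degree $d$. The next definition is the one given in \cite{Cap} for nodal curves.

\begin{defi}\label{abdef}
A morphism $\beta:\dot X^d\to\Pic^dX$ is a {\it $d$-th Abel map} if:
\begin{enumerate}[(a)]
\item for some regular smoothing $f$ there is a $B$-morphism $\dot\X^d_B\to\Pic^d_f$ which is the classical Abel map on the generic fiber and $\beta$ on the closed fiber;
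\item two distinct multidegrees attained by $\beta$ never differ by the multidegree of a twister.
\end{enumerate}
It is {\it natural} if (a) holds for every regular smoothing.
\end{defi}

\subsection{Essential divisors}
A divisor $D=\sum n_iC_i$ is {\it admissible} if $(D\cdot C_i)=0$ whenever $m_i\ge2$. In that case $\sum_i(D\cdot C_i)=0$, and we define the {\it weight} of $D$ as
$$w(D):=\sum_i\max\{0,(D\cdot C_i)\}=\tfrac12\sum_i|(D\cdot C_i)| .$$
The {\it level curves} of a divisor $D$ are the subcurves obtained by grouping the $C_i$ according to the value of $n_i/m_i\in\mathbb Q$. Let $S(D)$ be the set of points lying on at least two level curves.

For a subcurve $Z$, let
$$V_Z\subset H^0(\omega_X)^*$$
be the annihilator of the sections of $\omega_X$ vanishing on $Z$. Thus $V_Z$ is the linear span of the canonical image of $Z$, and $V_Z=\sum_{C_i\subset Z}V_{C_i}$.

\begin{defi}\label{ess}
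A divisor $D$ is {\it essential} if the sum of the spaces $V_Z$, as $Z$ ranges over the level curves of $D$, is not direct. The {\it essential connectivity} of $X$ is
$$\epsilon(X):=\inf\{w(D):\ D\text{ admissible and essential}\},$$
with $\inf\emptyset=+\infty$.
\end{defi}

This invariant is combinatorial under the following condition, which holds for all reduced curves and all numerically $2$-connected curves:
\begin{equation}\tag{$*$}
\text{no divisor $G$ with $0<2G\le X$ has $G^2=-1$.}
\end{equation}

\begin{thm}\label{main}
Let $X$ be a curve having a regular smoothing, and let $d\geq1$. Assume either that $\chr k=0$, or that $X$ is tame and satisfies $(*)$. Then a natural $d$-th Abel map for $X$ exists if and only if $\epsilon(X)>d$.

Moreover, for every curve satisfying $(*)$ we have
\begin{equation}\label{comb}
\epsilon(X)=\inf\{w(D):\ D\text{ admissible},\ S(D)\not\subset\sep\}.
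\end{equation}
\end{thm}

\begin{cor}\label{reduced}
Let $X$ be a reduced curve with planar singularities, in any characteristic. Then $X$ has a natural $d$-th Abel map if and only if
$$\operatorname{length}(Z\cap Z')>d$$
for every subcurve $Z$ such that $Z\cap Z'\not\subset\sep$.
\end{cor}

For nodal curves this is the main theorem of \cite{Cap}.

\begin{example}
Let $X$ be a reduced, reducible plane curve of degree $n\ge3$ whose smallest component has degree $e$. Whatever its singularities, it has a natural $d$-th Abel map exactly when $d<e(n-e)$.

Let $X=2C+L_1+\dots+L_4$ be a Kodaira fiber of type $I_0^*$, with $\chr k\neq2$. It satisfies $(*)$. The four degrees $(D\cdot L_i)$ have the same parity, and $w(L_1-L_2)=2$. So $\epsilon(X)=2$, and natural Abel maps exist only in degree $1$.
\end{example}

For tame curves in general we have the following criterion, which also involves only the scheme $X$.

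\begin{thm}\label{tame}
A tame curve $X$ having a regular smoothing has a natural $d$-th Abel map if and only if every admissible divisor $D=\sum n_iC_i$ with $w(D)\le d$ has the following property.
\begin{enumerate}
\item[{\rm (R)}] If $N_1,\dots,N_\gamma$ are line bundles on $X$ such that each $N_i$ is trivial on $X-C_i$ and $\bigotimes N_i^{m_i}\cong\OO_X$, then $\bigotimes N_i^{n_i}\cong\OO_X$.
\end{enumerate}
This is always the case if $\epsilon(X)>d$.
\end{thm}

These results are proved in Section~\ref{proof}.

\section{Abel maps via twisters}

We say that $D\in\DX$ is {\it rigid} if $D_f$ does not depend on $f$. Rigid divisors form a subgroup containing $X$. In this section we express naturality in terms of rigidity, adapting \cite[Sections 2 and 4]{Cap}. The curve $X$ need not be tame.

For $z=(z_1,\dots,z_d)\in\dot X^d$ write $\OO_X(z)=\OO_X(z_1+\dots+z_d)$. Let $\Part_d$ be the set of multidegrees of these line bundles. It consists of the $\md\in\Z_{\ge0}^\gamma$ with sum $d$ and with $d_i=0$ whenever $m_i\ge2$.

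\begin{lemma}\label{shape}
Fix a regular smoothing $f$.
\begin{enumerate}[(i)]
\item Choose $D^{\md}\in\DX$ for each $\md\in\Part_d$. Then the map $z\mapsto\OO_X(z)\otimes D^{\md}_f$, where $\md$ is the multidegree of $\OO_X(z)$, satisfies \ref{abdef}(a) for $f$.
\item If $\beta$ satisfies \ref{abdef}(a) for $f$, then for every closed point $z\in\dot X^d$ there is $F\in\DX$ with $\beta(z)=\OO_X(z)\otimes F_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The scheme $\dot\X^d_B$ is covered by the open sets consisting of the generic fiber and one connected component of $\dot X^d$. On each of them take the moduli map of the universal effective divisor, twisted by the pull-back of the appropriate $\OO_\X(D^{\md})$. Any two of these open sets meet in the generic fiber, where the maps agree.

(ii) Completing $R$ changes neither the regularity of $\X$ nor the twisters, so assume $R$ complete. Then $z_1,\dots,z_d$ lift to sections $s_1,\dots,s_d$ of $f$. Since $f$ has a section and $H^0(\OO_X)=k$, the image of $(s_1,\dots,s_d)$ in $\Pic^d_f$ is given by a line bundle on $\X$ \cite[8.1/4]{BLR}. On the generic fiber it is isomorphic to $\OO(\sum s_j)$. As $\X$ is regular, it has the form $\OO_\X(\sum s_j+F)$ with $F\in\DX$.
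\end{proof}

\begin{prop}\label{crit}
The curve $X$ has a natural $d$-th Abel map if and only if every admissible divisor of weight at most $d$ is rigid.
\end{prop}

\begin{proof}
First note that $D$ is admissible of weight at most $d$ if and only if $\mdeg D$ is a difference of two elements of $\Part_d$. For the ``only if'' part, take the positive and negative parts of $\mdeg D$, and add $d-w(D)$ to both at a component of multiplicity $1$.

Let $\beta$ be natural. Apply Lemma~\ref{shape}(ii) to a point $z$ and to every $f$. The class of $F$ modulo $\Z X$ is determined by the multidegree of $\beta(z)$, so it does not depend on $f$. Hence $\beta(z)=\OO_X(z)\otimes F_f$ with $F$ rigid.

Now let $\mdeg D=\md-\md'$ with $\md,\md'\in\Part_d$. Choose points $z,z'$ of these multidegrees, with corresponding rigid divisors $F,F'$. The multidegrees of $\beta(z)$ and $\beta(z')$ differ by $\mdeg(D+F-F')$, which is zero by \ref{abdef}(b). So $D\equiv F'-F$ modulo $\Z X$, and $D$ is rigid.

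Conversely, partition $\Part_d$ into classes modulo multidegrees of twisters, and pick one element in each class. For $\md\in\Part_d$ choose $D^{\md}$ so that $\md+\mdeg D^{\md}$ is the element picked in its class. The map of Lemma~\ref{shape}(i) is then an Abel map. Each $D^{\md}$ is admissible of weight at most $d$, hence rigid, so the map is natural.
\end{proof}

\section{Twisters of varying smoothings}

The purpose of this section is to recognize rigid divisors from the geometry of $X$.

\subsection{Enriched structures}
By \eqref{ideal}, the line bundles $T_i=(C_i)_f$ satisfy
\begin{equation}\label{enr}
T_i^{-1}|_{X-C_i}\cong\I_{C_i}\ \text{ for all }i,\qquad \bigotimes_iT_i^{m_i}\cong\OO_X .
\end{equation}
We shall prove that on a tame curve there are no other constraints. For stable curves this is due to Main\`o \cite{Ma}. Tameness plays the same role here as in Winters' existence theorem \cite{W}.

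\begin{thm}\label{maino}
Let $X$ be a tame curve having a regular smoothing, and let $T_1,\dots,T_\gamma$ be line bundles satisfying \eqref{enr}. Then $X$ has a regular smoothing $f'$ with $(C_i)_{f'}\cong T_i$ for all $i$.
\end{thm}

In positive characteristic a regular generic fiber need not be smooth. The next lemma takes care of this. In it, $X$ is not assumed to have a regular smoothing.

\begin{lemma}\label{approx}
Let $\Y\to\Spec k[[t]]$ be flat and projective, with $\Y$ regular and with closed fiber a curve $X$. Then $X$ has a regular smoothing $f$ such that $D_f\cong\OO_\Y(D)|_X$ for all $D\in\DX$.
\end{lemma}

\begin{proof}
Set $R=k[[t]]$ and $K=k((t))$. The scheme $\Y$ is integral, and smooth over $R$ along $\dot X$. So the geometric generic fiber $Y$ is a generically smooth local complete intersection; in particular it is reduced. Embed $\Y$ in $\mathbb P^r_R$ so that $H^1(\OO_Y(1))=0$.

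The normal bundle of $Y$ receives a generically surjective map from $\OO_Y(1)^{r+1}$, so its $H^1$ vanishes and the Hilbert scheme is smooth at $Y$. Moreover, a reduced local complete intersection curve with $H^1(\OO_Y(1))=0$ is a limit of smooth curves in $\mathbb P^r$ \cite[Section 29]{H}.

Let $H$ be an affine neighborhood of $X$ in the Hilbert scheme of $\mathbb P^r_k$, and let $h\in H(R)$ be the point given by $\Y$. The points of $H(R)$ congruent to $h$ modulo $t^2$ form a $t$-adic neighborhood of the smooth point $h$ in $H(K)$. By the implicit function theorem they are Zariski dense in the component of $H_K$ through $h$. Hence one of them defines a family $f:\X\to\Spec R$ with smooth generic fiber, which agrees with $\Y$ modulo $t^2$.

The embedding dimension at a point of $X$ can be computed modulo $t^2$, so $\X$ is regular. If $\mathcal J\subset\OO_\X$ is the ideal of $C_i$, then $(-C_i)_f=\mathcal J/t\mathcal J$. Since $t^2\in t\mathcal J$, this sheaf too depends only on the family modulo $t^2$.
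\end{proof}

\begin{proof}[Proof of Theorem~\ref{maino}]
We may assume $\gamma\ge2$. Start from a regular smoothing $f:\X\to\Spec R$. After completion, $R=k[[t]]$. Put $N_i=(C_i)_f\otimes T_i^{-1}$. By \eqref{enr}, $N_i$ has a generator $e_i$ over $X-C_i$, and $\bigotimes N_i^{m_i}$ is trivial.

\smallskip
{\it Step 1: a covering.}
Over a semilocal ring every line bundle is trivial, and units lift from any quotient ring. So every finite set of closed points of $X$ has arbitrarily small affine neighborhoods on which each $(C_i)_f$ is trivial and each $N_i$ has a generator lifting $e_i$.

Let $U_1$ be such a neighborhood of the singular points of $\red$. It meets every component, so $X\smallsetminus U_1$ is finite. Let $U_2$ be such a neighborhood of $X\smallsetminus U_1$ which contains no singular point of $\red$. Then $W=U_1\cap U_2$ is a disjoint union of affine schemes $W_i$, where $(W_i)_{\rm red}$ is a smooth open subset of $C_i$.

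Let $e_{i,1},e_{i,2}$ be the chosen generators of $N_i$ on $U_1,U_2$, and write $e_{i,2}=\alpha_ie_{i,1}$ on $W$. The unit $\alpha_i$ restricts to $1$ on $W\cap(X-C_i)$. Since $\bigotimes N_i^{m_i}$ is trivial, there are units $a_1$ on $U_1$ and $a_2$ on $U_2$ with
\begin{equation}\label{cob}
a_1=a_2\,\alpha_i^{m_i}\quad\text{on }W_i .
\end{equation}
Let $A_1,A_2,A_W$ be the rings of functions on $U_1,U_2,W$ of the formal completion of $\X$ along $X$. Lift $a_1,a_2$ to units of $A_1,A_2$, denoted in the same way. Choose equations $x_{i,1}\in A_1$ and $x_{i,2}\in A_2$ of $C_i$.

\smallskip
{\it Step 2: an automorphism.}
We construct a continuous $k$-automorphism $\sigma$ of $A_W$, equal to the identity modulo $t$, such that
\begin{equation}\label{sigma}
\sigma(a_2t)=a_1t,\qquad \sigma(x_{i,1})/x_{i,1}\equiv\alpha_i \pmod t\quad\text{for all }i .
\end{equation}
We work on one $W_i$ at a time. There, for $j\ne i$, the function $x_{j,1}$ is a unit and $\alpha_j=1$, so the congruence for $j$ is automatic.

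Set $x=x_{i,1}$ and $m=m_i$. Since $(W_i)_{\rm red}=\Spec A_0$ is smooth, the factor of $A_W$ corresponding to $W_i$ is isomorphic to $A_0[[x]]$. In it $t=ux^m$ with $u$ a unit. Write $a_2u=\sum_{j\geq 0} c_jx^j$ with $c_j\in A_0$, and consider
$$\Phi(Y)=\sum_{j\ge0}c_jx^jY^{m+j}-a_1u .$$
Let $\alpha\in A_0[[x]]$ lift $\alpha_i$. We have $\alpha\equiv1$ modulo $x^{m-1}$, hence $x\alpha\equiv x$ modulo $x^m$. By \eqref{cob},
$$\Phi(\alpha)\equiv(a_2\alpha^m-a_1)u\equiv0\pmod{x^m}.$$
On the other hand $\Phi'(\alpha)\equiv mc_0\alpha^{m-1}$ modulo $x$, and this is a unit because $X$ is tame. Newton's method gives a root $y$ of $\Phi$ with $y\equiv\alpha$ modulo $x^m$.

Let $\sigma$ be the continuous $A_0$-automorphism with $\sigma(x)=yx$. It is the identity modulo $x^m$, and $\sigma(a_2t)=(\Phi(y)+a_1u)x^m=a_1t$. This proves \eqref{sigma}.

\smallskip
{\it Step 3: regluing.}
Glue $\Spf A_1$ to $\Spf A_2$ along $W$, identifying a function $g$ of the second chart with the function $\sigma(g)$ of the first. By \eqref{sigma}, $a_1t$ and $a_2t$ define a global function $t'$. It is a nonzerodivisor, and its zero scheme is $X$, because $\sigma$ is the identity modulo $t$. We obtain a flat formal deformation of $X$ over $k[[t']]$.

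An ample line bundle on $X$ lifts to it, since $H^2(\OO_X)=0$. By Grothendieck's existence theorem it is the completion of a flat projective $k[[t']]$-scheme $\Y$. The completed local rings of $\Y$ at closed points are isomorphic to those of $\X$, so $\Y$ is regular.

Write $x_{i,2}=b_ix_{i,1}$ in $A_W$, so that $b_i$ is the transition function of $\OO_\X(-C_i)$. That of $\OO_\Y(-C_i)$ is $\sigma(x_{i,2})/x_{i,1}$, which is congruent to $b_i\alpha_i$ modulo $t$. Therefore
$$\OO_\Y(-C_i)|_X\cong(-C_i)_f\otimes N_i=T_i^{-1},$$
and Lemma~\ref{approx} finishes the proof.
\end{proof}

\begin{cor}\label{R}
A divisor with property {\rm (R)} is rigid. If $X$ is tame, the converse holds.
\end{cor}

\begin{proof}
Fix $f$. As $f'$ varies, the bundles $N_i=(C_i)_f\otimes(C_i)_{f'}^{-1}$ satisfy the hypotheses in (R), by \eqref{enr}, and $\bigotimes N_i^{n_i}=D_f\otimes D_{f'}^{-1}$. If $X$ is tame, all tuples as in (R) arise in this way, by Theorem~\ref{maino}.
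\end{proof}

\subsection{Rigidity and the canonical system}
We identify $H^0(\omega_X)^*$ with $H^1(\OO_X)$ by Serre duality. For every subcurve $Z$ we then have
\begin{equation}\label{VZ}
V_Z=\ker\bigl(H^1(\OO_X)\to H^1(\OO_{X-Z})\bigr).
\end{equation}
Indeed, the kernel is the image of $H^1(\I_{X-Z})$. Its annihilator is therefore the kernel of $H^0(\omega_X)\to\Hom(\I_{X-Z},\omega_X)$, which is $H^0(\I_Z\omega_X)$ by \eqref{ideal}.

\begin{lemma}\label{MV}
Let $Y_1,Y_2\subset X$ be closed subschemes with $\I_{Y_1}\cap\I_{Y_2}=0$. The map
$$H^1(\OO_X)\to H^1(\OO_{Y_1})\oplus H^1(\OO_{Y_2})$$
is injective if and only if $H^0(\OO_{Y_1})\oplus H^0(\OO_{Y_2})\to H^0(\OO_{Y_1\cap Y_2})$ is surjective. In that case a line bundle on $X$ which is trivial on $Y_1$ and on $Y_2$ is trivial.
\end{lemma}

\begin{proof}
The equivalence follows from the exact sequence
$$0\to\OO_X\to\OO_{Y_1}\oplus\OO_{Y_2}\to\OO_{Y_1\cap Y_2}\to0 .$$
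By the analogous sequence of units, it remains to show that
$$H^0(\OO_{Y_1}^*)\times H^0(\OO_{Y_2}^*)\to H^0(\OO_{Y_1\cap Y_2}^*)$$
is onto. Unit groups of finite $k$-algebras are smooth connected algebraic groups. This homomorphism has surjective differential, so it is onto.
\end{proof}

\begin{prop}\label{rigid}
Let $X$ be tame and let $D=\sum n_iC_i$.
\begin{enumerate}[(i)]
\item If $D$ is not essential, then it has property {\rm (R)}, so it is rigid.
\item Suppose that $D$ is rigid, and let $\lambda_i\in k$ be the image of $n_i/m_i$. Then $V_Z\cap V_{Z'}=0$ for every subcurve of the form $Z=\bigcup_{\lambda_i=\lambda}C_i$, with $\lambda\in k$.
\end{enumerate}
In particular, in characteristic $0$ a divisor is rigid if and only if it is not essential.
\end{prop}

\begin{proof}
(i) Let $N_1,\dots,N_\gamma$ be as in (R), and let $Z$ be a level curve of $D$. It suffices to prove that $\bigotimes_{C_i\subset Z}N_i^{n_i}$ is trivial. The bundle
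$$N=\bigotimes_{C_i\subset Z}N_i^{m_i}\cong\bigotimes_{C_i\subset Z'}N_i^{-m_i}$$
is trivial on $X-Z$ and on $X-Z'$. Since $V_Z\cap V_{Z'}=0$, it is trivial by \eqref{VZ} and Lemma~\ref{MV}.

Let $a/b$ be the value of $n_i/m_i$ on $Z$, in lowest terms with $b>0$. Then $b$ divides $m_i$ for all $C_i\subset Z$. Set $M=\bigotimes_{C_i\subset Z}N_i^{m_i/b}$, so that $M^b=N$ and $M^a=\bigotimes_{C_i\subset Z}N_i^{n_i}$. We show that $M$ is trivial.

This is clear if $b=1$. If $b>1$, then $m_i\ge2$ for all $C_i\subset Z$, so $M$ is trivial on $\red$. As $H^0(\OO_{\red}^*)=k^*$, the kernel of $\Pic X\to\Pic\red$ is $H^1(1+\I_{\red})$. This group has no $b$-torsion, because $\I_{\red}$ is nilpotent and $b$ is invertible in $k$. Hence $M$ is trivial.

(ii) The Picard scheme of a proper $k$-scheme $Y$ of dimension at most $1$ is smooth, with Lie algebra $H^1(\OO_Y)$ \cite[8.2/3, 8.4/1, 8.4/2]{BLR}. For a subcurve $Z$, the map $\Pic X\to\Pic(X-Z)$ has surjective differential. So its kernel $P_Z$ is a smooth group scheme, whose Lie algebra is $V_Z$ by \eqref{VZ}. Consider
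$$\pi:\prod_iP_{C_i}\longrightarrow P_{\red},\qquad (N_i)\mapsto\bigotimes N_i^{m_i}.$$
Its differential $(v_i)\mapsto\sum m_iv_i$ is onto, since $X$ is tame and $V_{\red}=\sum V_{C_i}$. Therefore $\ker\pi$ is smooth.

By Corollary~\ref{R}, the homomorphism $(N_i)\mapsto\bigotimes N_i^{n_i}$ is trivial on the $k$-points of $\ker\pi$. By smoothness it is trivial on $\ker\pi$, and hence on its Lie algebra. Putting $u_i=m_iv_i$, we get
$$u_i\in V_{C_i},\quad \sum u_i=0\qquad\Longrightarrow\qquad\sum\lambda_iu_i=0 .$$
Iterating, $\sum u_i=0$ implies $\sum P(\lambda_i)u_i=0$ for every polynomial $P$ over $k$. By interpolation it implies $\sum_{\lambda_i=\lambda}u_i=0$, which is the assertion.
\end{proof}

\subsection{Base points}
A {\it base point} is a point of $X$ at which all sections of $\omega_X$ vanish. The following lemma is known, at least for reduced curves and for curves on smooth surfaces; see \cite{Cat}, \cite{ML}, and also \cite{KML}. We include a proof in our setting.

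\begin{lemma}\label{base}
Let $q\notin\sep$ be a base point at which $X$ is singular, and let $\m\subset\OO_X$ be its ideal. Then there is a divisor $G$ containing $q$ such that
$$0<2G\le X,\qquad G^2=-1,\qquad G_f|_G\cong\m\OO_G .$$
\end{lemma}

\begin{proof}
We have $h^1(\m\omega_X)=h^1(\omega_X)+1=2$, so $\Hom(\m,\OO_X)$ has dimension $2$. A surjection $\m_q\to\OO_{X,q}$ would be bijective at the generic points, hence bijective, and $q$ would be a smooth point. Therefore $\Hom(\m,\OO_X)=\Hom(\m,\m)$ is a $k$-algebra of dimension $2$. It contains an element $s\neq0,1$ with $s^2=s$ or $s^2=0$.

Away from $q$, the element $s$ is a function on $X$. Let $o_i\in\{0,\dots,m_i\}$ be its order at the generic point of $C_i$, and set $G=\sum(m_i-o_i)C_i$. Then $0<G<X$. The map $s$ has kernel $\m\cap\I_G$ and image contained in $\I_{X-G}$. By \eqref{ideal} it induces an injection $\m\OO_G\to G_f|_G$ with finite cokernel. Thus
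$$\chi(\OO_G)-1\le\chi(\m\OO_G)\le\chi(\OO_G)+G^2 .$$
By \eqref{zar} both inequalities are equalities. So $G^2=-1$, the point $q$ lies on $G$, and the injection is an isomorphism.

Suppose $s^2=s$. Then $G$ and $X-G$ have no common component and have intersection number $1$, so they meet in a single point, which is a separating node. That point is $q$, since $s$ is locally constant elsewhere. This was excluded. Hence $s^2=0$, which gives $2G\le X$.
\end{proof}

\begin{lemma}\label{jump}
Let $Z$ be a subcurve. If $Z\cap Z'\subset\sep$, then $V_Z\cap V_{Z'}=0$. If $X$ satisfies $(*)$, the converse holds. Consequently, under $(*)$ a divisor $D$ is essential if and only if $S(D)\not\subset\sep$.
\end{lemma}

\begin{proof}
Write $X=A+A'$, with $A$ supported on $Z$ and $A'$ on $Z'$. Suppose that $A\cap A'$ consists of separating nodes, and let $r$ be one of them. The characteristic function of one side of $r$ gives an element of $H^0(\OO_A)\oplus H^0(\OO_{A'})$ whose two entries differ, on $A\cap A'$, exactly at $r$. By Lemma~\ref{MV}, $H^1(\OO_X)$ injects into $H^1(\OO_A)\oplus H^1(\OO_{A'})$. Since $A'\le X-Z$ and $A\le X-Z'$, formula \eqref{VZ} gives $V_Z\cap V_{Z'}=0$.

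Suppose now that $(*)$ holds and that $q\in Z\cap Z'$ is not in $\sep$. By Lemma~\ref{base}, $q$ is not a base point. Evaluation at $q$ is then a nonzero element of $V_Z\cap V_{Z'}$.

Finally, $D$ is essential exactly when $V_Z\cap V_{Z'}\ne0$ for one of its level curves $Z$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Theorem~\ref{tame} follows at once from Proposition~\ref{crit}, Corollary~\ref{R} and Proposition~\ref{rigid}(i).

\begin{proof}[Proof of Theorem~\ref{main}]
Formula \eqref{comb} follows from Lemma~\ref{jump}. If $\epsilon(X)>d$, a natural $d$-th Abel map exists by Theorem~\ref{tame}.

Assume $\epsilon(X)\le d$, and let $D=\sum n_iC_i$ be admissible and essential, with $w(D)\le d$. By Proposition~\ref{crit} we must find a non-rigid admissible divisor of weight at most $d$. In characteristic $0$ we can take $D$ itself, by Proposition~\ref{rigid}.

Suppose then that $X$ is tame and satisfies $(*)$. By Lemma~\ref{jump} there is a point $q\in S(D)\smallsetminus\sep$. We modify $D$ in two steps.

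First we remove the separating nodes from $S(D)$. Let $r\in S(D)\cap\sep$. Write $X=Q+Q'$, where $Q$ and $Q'$ meet only at $r$ and $q\in Q'$. Let $C_j$ be the component of $Q'$ through $r$, so that $m_j=1$. Subtracting $n_jX$ from $D$, we may assume $n_j=0$.

Let $D'$ be the part of $D$ supported on $Q'$. It is disjoint from $Q$. Hence $(D'\cdot C_i)=0$ for $C_i\le Q$, while $(D'\cdot C_i)=(D\cdot C_i)$ for $C_i\le Q'$ with $i\ne j$. So $D'$ is admissible. Since its degrees add up to zero,
$$(D'\cdot C_j)=(D\cdot C_j)+\sum_{C_i\le Q}(D\cdot C_i).$$
It follows that $w(D')\le w(D)$. Moreover $S(D')=S(D)\smallsetminus Q$ contains $q$ but not $r$. Repeating this operation, we may assume that $S(D)$ is nonempty and disjoint from $\sep$.

Next, subtract a multiple of $X$ so that some coefficient of $D$ vanishes, and divide $D$ by the greatest common divisor of its coefficients. This preserves admissibility and $S(D)$, and does not increase the weight. Now the images $\lambda_i\in k$ of the $n_i/m_i$ include both zero and nonzero values. Let $Z=\bigcup_{\lambda_i=0}C_i$. As $X$ is connected, $Z\cap Z'$ is a nonempty subset of $S(D)$. By Lemma~\ref{jump} we have $V_Z\cap V_{Z'}\ne0$, so $D$ is not rigid by Proposition~\ref{rigid}(ii).
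\end{proof}

\begin{proof}[Proof of Corollary~\ref{reduced}]
On a reduced curve, deformations of the singular points extend to global deformations, since the obstructions lie in an $H^2$. So $X$ has a projective deformation over $k[[t]]$ which replaces each singularity $F(x,y)=0$ by $F(x,y)=t$. Its total space is regular, and $X$ has a regular smoothing by Lemma~\ref{approx}.

The curve $X$ is tame and satisfies $(*)$, and all divisors are admissible. By Theorem~\ref{main} it remains to prove that the right side of \eqref{comb} equals
$$\inf\{(Z\cdot Z'):\ Z\cap Z'\not\subset\sep\}.$$
A subcurve $Z$, viewed as a divisor, has $S(Z)=Z\cap Z'$ and $w(Z)=(Z\cdot Z')$. This gives one inequality.

For the other, let $q\in S(D)\smallsetminus\sep$, say $q\in C_i\cap C_j$ with $n_i<n_j$. Let $Z$ be the union of the $C_a$ with $n_a\le n_i$. Then $q\in Z\cap Z'$, and
$$w(D)\ge(D\cdot Z)=\sum_{C_a\subset Z,\ C_b\subset Z'}(n_b-n_a)(C_a\cdot C_b)\ge(Z\cdot Z'),$$
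as required.
\end{proof}

\begin{remark}
Let $X$ be a tame curve in positive characteristic which does not satisfy $(*)$. Theorem~\ref{tame} decides whether it has a natural $d$-th Abel map, and $\epsilon(X)>d$ is sufficient. We do not know whether this inequality is also necessary.
\end{remark}

\section{Two non-reduced examples}\label{examples}

The first example shows that without $(*)$ there is no combinatorial criterion, even in characteristic $0$. It also shows that a natural Abel map may fail to exist in degree $1$, which never happens for reduced curves.

\begin{prop}
Let $\chr k=0$. There are two curves of genus $4$ with regular smoothings, having the same reduced curve and the same multiplicities, such that one has a natural $d$-th Abel map for every $d\geq 1$ and the other for no $d\geq 1$.
\end{prop}

\begin{proof}
Let $L_1,L_2,C$ be elliptic curves. Let $\eta\in\Pic C$ satisfy $\eta^2\cong\OO_C$, and let $\widetilde C\to C$ be the associated \'etale double cover, which is disconnected if $\eta$ is trivial. Take a $\mathbb P^1$ with coordinate $v$. Attach $L_1$ at $v=0$ and $L_2$ at $v=\infty$, and identify $v=\pm1$ with the two points of $\widetilde C$ over the origin of $C$. The result is a stable curve $Y$ of genus $4$. It has an involution $\iota$ which is the identity on $L_1$ and $L_2$, sends $v$ to $-v$, and is the covering involution on $\widetilde C$.

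The action of $\iota$ on the base of the universal deformation of $Y$ is linear in suitable coordinates. It multiplies by $-1$ the smoothing directions of the nodes $v=0,\infty$, and exchanges those of the other two nodes. So there is an anti-invariant tangent vector which smooths all four nodes. The corresponding line gives a regular smoothing $\Y\to\Spec k[[\tau]]$ to which $\iota$ extends, with $\iota^*\tau=-\tau$.

The fixed locus of $\iota$ on $\Y$ is the divisor $L_1\cup L_2$, so $\X=\Y/\iota$ is regular. Over $k[[\tau^2]]$ it is a regular smoothing $f$ of
$$X=L_1+L_2+2E+2C,$$
where $E$ is the image of $\mathbb P^1$. Whatever $\eta$ is, $\red$ is the rational curve $E$ with the three elliptic tails $L_1,L_2,C$. We have $L_i^2=E^2=-2$ and $C^2=-1$.

Put $G=E+C$. The anti-invariant functions on $\Y$ are the products of $\tau$ with sections of $\OO_\X(G)$. Hence $G_f|_C\cong\eta$. A direct computation shows that the group of admissible divisors is generated by $X$ and $D=L_1+G$. The divisor $D$ has weight $1$, and its level curves are $L_1$, $G$ and $L_2$.

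Suppose $\eta$ is not trivial, and let $q=L_1\cap E$. If $q$ were a base point, the divisor given by Lemma~\ref{base} could only be $G$, and $G_f|_C$ would be trivial. So $q$ is not a base point, and $V_{L_1}\cap V_G\ne0$. Thus $D$ is essential and $\epsilon(X)=1$.

Suppose $\eta$ is trivial. From $0\to\OO_G(-G)\to\OO_{2G}\to\OO_G\to0$ we get
$$h^0(\omega_{2G})=h^1(\OO_G(-G))+h^1(\OO_G)\ge h^1(\OO_C)+1=2 .$$
The subsheaves $\omega_{L_1},\omega_{2G},\omega_{L_2}$ of $\omega_X$ have supports without common components, and $h^0(\omega_X)=4$. Therefore
$$H^0(\omega_X)=H^0(\omega_{L_1})\oplus H^0(\omega_{2G})\oplus H^0(\omega_{L_2}).$$
Each summand vanishes on the two level curves not contained in its support, so the sum $V_{L_1}+V_G+V_{L_2}$ is direct. No admissible divisor is essential, and $\epsilon(X)=+\infty$.

In both cases we conclude by Theorem~\ref{main}.
\end{proof}

The second example shows that tameness cannot be removed from Theorem~\ref{main}, in any positive characteristic.

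\begin{prop}
Let $\chr k=p>0$ and $n\ge3$. There is a curve $X$ which has a regular smoothing, satisfies $(*)$ and has $\epsilon(X)\le p$, but has a natural $d$-th Abel map for every $d<pn/2$.
\end{prop}

\begin{proof}
Let $C$ be a smooth curve of genus at least $pn$. The bundles $M\in\Pic^nC$ for which $M^p$ has a reduced effective divisor form a family of dimension $pn$. Those for which $M^j$ is effective form a family of dimension at most $jn$. So we can choose $M$ with $H^0(M^j)=0$ for $0<j<p$ and with $M^p\cong\OO_C(q_1+\dots+q_{pn})$, the $q_i$ being distinct.

Let $\Sigma$ be the ruled surface which compactifies the total space of $M^{-1}$. Denote by $C$ its zero section, by $C_\infty$ its section at infinity, and by $L_i$ its fiber over $q_i$. The curve
$$X=pC+L_1+\dots+L_{pn}$$
is linearly equivalent to $pC_\infty$, and $C_\infty$ meets $X$ only at smooth points. The pencil they span therefore gives a deformation of $X$ over $k[[t]]$ with regular total space. By Lemma~\ref{approx}, $X$ has a regular smoothing.

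In $\DX$ we have $C^2=-n$, $L_i^2=-p$ and $(C\cdot L_i)=1$. So $(*)$ holds. The divisor $L_1-L_2$ is admissible of weight $p$, and $\sep=\emptyset$. Hence $\epsilon(X)\le p$ by \eqref{comb}.

We claim that every $L_i$ is rigid. Given regular smoothings $f,f'$, put $N_0=C_f\otimes C_{f'}^{-1}$ and $N_i=(L_i)_f\otimes(L_i)_{f'}^{-1}$. By \eqref{enr}, $N_0$ is trivial on $X-C$. The ideal $\mathcal J$ of $X-C$ has square zero, so $N_0$ comes from $H^1(1+\mathcal J)\cong H^1(\mathcal J)$, a group killed by $p$. Thus $N_0^p$ is trivial, and by \eqref{enr} so is $\bigotimes_{i\ge1}N_i$.

Each $N_j$ with $j\ge 1$ is trivial on $X-L_j$. It follows that $N_i$ is trivial both on $X-L_i$ and on $pC+L_i$. These two subschemes intersect in $pC$. The sheaf $\OO_{pC}$ has a filtration with quotients $\OO_C,M,\dots,M^{p-1}$, so $H^0(\OO_{pC})=k$. By Lemma~\ref{MV}, $N_i$ is trivial, as claimed.

Then $pC=X-\sum L_i$ is rigid too. So $D=cC+\sum a_iL_i$ is rigid whenever $p$ divides $c$. If $D$ is admissible and $p$ does not divide $c$, then the $pn$ integers $(D\cdot L_i)=c-pa_i$ are all nonzero, and $w(D)\ge pn/2$. The statement follows from Proposition~\ref{crit}.
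\end{proof}

\end{document}
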